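\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Descartes' rule of signs for systems of signomial inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of points in the positive orthant at which several signomials are simultaneously negative, given only their exponent vectors and the signs of their coefficients. We find a necessary and sufficient condition for this set to be non-empty and connected for all coefficients. This takes the connectivity theorems of Telek from sufficient conditions for one inequality to a characterization for arbitrary systems. The condition comes from a degree-independent bound on the number of connected components that holds for all signed supports. If each signed support may be used any number of times, we determine the sharp bound in every case. It is one or infinity, and it is one exactly when, after a reduction to faces, the signs are separated by parabolas in suitable planar projections.
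\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, the sign sequence of a real univariate polynomial limits the number of its positive roots, whatever the degree and the size of the coefficients. In several variables, fewnomial theory provides degree-independent bounds that ignore the signs \cite{Kho,BS,BHT}. For square systems of equations, there are sign conditions that force at most one positive solution \cite{Mue}, and sign-dependent bounds for circuits \cite{BD} and, recently, for general supports \cite{Bih26}.

Feliu and Telek \cite{FT} read the rule as a bound on the number of intervals where a polynomial is negative. They asked for an analogous bound for a signomial $f$, that is, a polynomial with real exponents on $\R^n_{>0}$. They proved that $\{f<0\}$ has at most one connected component if $f$ has one negative coefficient, or if a hyperplane or a simplex separates the signs in a suitable way. Telek \cite[Theorem 2.14]{Tel} showed that $\{f<0\}$ is non-empty and connected if the positive exponent vectors have a pair of strict enclosing hyperplanes and their convex hull misses a segment joining negative exponent vectors on opposite sides. He also treated signomials with one positive coefficient and gave reductions to faces of the Newton polytope. These reductions led to connectivity theorems for phosphorylation networks \cite{Tel,KT}. Related conditions appear in the study of signed discriminants and copositivity \cite{DRT,FFT}.

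These connectivity criteria are sufficient conditions for a single inequality, and they do not pass to intersections (Example \ref{ex:run}). For systems, Hong and Sturm \cite{HS} determined when a solution exists for all coefficients with prescribed signs. We consider the next question, whose case $r=1$ is Problem 1.1 of \cite{FT,Tel}.

\begin{problem}\label{prob}
Given the signed supports of signomials $f_1,\dots,f_r$, find a (sharp) upper bound on the number of connected components of $\{x\in\R^n_{>0}\mid f_1(x)<0,\dots,f_r(x)<0\}$. In particular, decide when this set is connected for all coefficients.
\end{problem}

In Section \ref{sec:traps}, we attach to the signed supports a number $\kappa$, read off from the normal fans of the Newton polytopes, and a finite set of obstructions called \emph{traps}. Theorem \ref{thm:main} bounds the number of components by $\kappa$ plus one term for each trap. Without traps, $\kappa$ is the sharp bound. The solution set is non-empty and connected for all coefficients \emph{if and only if} $\kappa=1$ and there is no trap. The supports may all be different, and no genericity is assumed.

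In Section \ref{sec:notraps}, we give explicit conditions that exclude traps. We recover \cite[Theorem 2.14]{Tel} together with its converse (Corollary \ref{cor:encl}). For systems, we obtain a bound that involves only dimensions of Minkowski sums (Theorem \ref{thm:dim}).

In Section \ref{sec:many}, each signed support may be used any number of times, and the solution set may be empty. In this setting we solve Problem \ref{prob} completely (Theorem \ref{thm:many}). After reducing to faces, either a condition on \emph{separating parabolas} holds and every solution set has at most one component, or the number of components is unbounded.

Two questions for a fixed number of inequalities are left open. We do not find the sharp bound in the presence of traps. When $\kappa=0$, we also do not characterize the supports for which the solution set is always empty or connected.

\subsection*{Notation}
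We write $[r]=\{1,\dots,r\}$, $\#S$ for the cardinality of $S$, and $b_0(X)$ for the number of connected components of $X$. The Euclidean scalar product and norm are $v\cdot w$ and $|v|$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$. For a family $F=(F_i)_{i\in I}$ of finite subsets of $\R^n$, the space $L(F)$ is the span of all $\mu-\mu'$ with $\mu,\mu'\in F_i$ and $i\in I$. Its dimension is that of the Minkowski sum $\sum_i\Conv(F_i)$.

\section{Negative directions and traps}\label{sec:traps}

\subsection{Background and definitions}

Let $A=(A_1,\dots,A_r)$ be a tuple of \emph{signed supports}, that is, of finite sets $A_i=A_i^+\sqcup A_i^-\subseteq\R^n$. We assume that both parts of each $A_i$ are non-empty, since otherwise the $i$-th inequality holds everywhere or nowhere. Throughout we use logarithmic coordinates $z=\log x$. Thus $\cS(A)$ denotes the set of tuples $f=(f_1,\dots,f_r)$ with
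\[
f_i(z)=\sum_{\mu\in A_i}c_{i\mu}e^{\mu\cdot z},\qquad c_{i\mu}>0\text{ for }\mu\in A_i^+,\quad c_{i\mu}<0\text{ for }\mu\in A_i^-.
\]
Write $f_i=P_i-N_i$, where $P_i$ is the sum of the positive terms, and put
\[
g_i=\log(P_i/N_i),\qquad G=\max_i g_i,\qquad U(f)=\{f_1<0,\dots,f_r<0\}=\{G<0\}.
\]
Multiplying all negative coefficients by $e^\eta$ turns $U(f)$ into $\{G<\eta\}$. Translating $A_i$ does not change $g_i$.

A \emph{subfamily} of $A$ is a family $F=(F_i)_{i\in I}$, where $I\subseteq[r]$ and each $F_i\subseteq A_i$ contains exponent vectors of both signs. The system $f_{|F}$ consists of the $f_i$, $i\in I$, with only the terms in $F_i$ retained. Its associated functions are $P_i^F,N_i^F,g_i^F$. The $g_i^F$ are invariant under translation by $L(F)^\perp$.

For $w\in\R^n$, let $A_i^w$ be the set of $\mu\in A_i$ that maximize $w\cdot\mu$. Define
\[
D_F=\{w\in\R^n\mid A_i^w=F_i\text{ for }i\in I,\quad A_j^w\subseteq A_j^-\text{ for }j\notin I\}.
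\]
This is an open cone in $L(F)^\perp$, not necessarily convex. It is a union of relatively open cones of the normal fan of $\sum_i\Conv(A_i)$. For the empty subfamily we obtain the cone of \emph{negative directions}, and we set
\[
K=D_\emptyset,\qquad \kappa(A)=b_0(K).
\]
The condition $K\neq\emptyset$ is the criterion of Hong and Sturm \cite{HS}; see \cite{TelTrop} for related cones. We call $F$ a \emph{mixed face} if $I\neq\emptyset$ and $D_F\neq\emptyset$.

Let $F$ be a mixed face and $w\in L(F)^\perp$. For $i\in I$ and $\mu\in A_i\setminus F_i$, the \emph{gap} of $\mu$ at $w$ is $w\cdot(\mu_0-\mu)$, where $\mu_0\in F_i$ is arbitrary. All gaps are positive on $D_F$. We call $w\in D_F$ an \emph{exit} if there is at least one gap, and the smallest gap, taken over all $i\in I$, is attained only by negative exponent vectors.

A \emph{relation} of $A$ is a non-zero real vector $\lambda=(\lambda_{i\mu})_{i\in[r],\mu\in A_i}$, non-negative on each $A_i^+$ and non-positive on each $A_i^-$, such that
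\begin{equation}\label{eq:rel}
\sum_{\mu\in A_i}\lambda_{i\mu}=0\ \text{ for all }i,\qquad \sum_i\bar\lambda_i=0,\qquad\text{where }\ \bar\lambda_i=\sum_{\mu\in A_i}\lambda_{i\mu}\,\mu.
\end{equation}
Its support is a subfamily $F$. We associate with $\lambda$ a subspace and a quadratic form on it:
\[
T_\lambda=\{v\in\R^n\mid v\cdot\bar\lambda_i=0\text{ for all }i\},\qquad Q_\lambda(v)=\sum_{i,\mu}\lambda_{i\mu}(v\cdot\mu)^2\quad(v\in T_\lambda).
\]
Neither changes when the $A_i$ are translated. The relation is \emph{definite} if $Q_\lambda(v)>0$ for all non-zero $v\in T_\lambda\cap L(F)$.

\begin{defn}
A \emph{trap} of $A$ is a pair $(F,W)$, where $F$ is a mixed face that is the support of a definite relation, and $W$ is a connected component of $D_F$ that contains no exit.
\end{defn}

\begin{ex}\label{ex:run}
In the original coordinates, let
\[
f_1=x_1^{-1}-3+x_1+10x_2-x_3,\qquad f_2=10x_3-x_2-x_3^2.
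\]
Each support has a strict separating hyperplane, so $\{f_1<0\}$ and $\{f_2<0\}$ are contractible \cite[Theorem 3.6]{FT}. The cone $K=\{w_3>\max(|w_1|,w_2)\}$ is convex, so $\kappa(A)=1$.

Take $I=\{1\}$ and $F_1=\{-e_1,0,e_1\}$. The relation $(1,-2,1)$ has $Q_\lambda(v)=2v_1^2$ and is definite. On $D_F=\{w_1=0,\ w_3<w_2<0\}$, the positive exponent vector $e_2\in A_1$ has a smaller gap than the negative one $e_3\in A_1$. Hence $(F,D_F)$ is a trap. The solution set is indeed disconnected: it contains $(1,\frac1{20},\frac1{400})$ and $(1,1,20)$, but no point with $x_3=1$.
\end{ex}

\subsection{Critical points and rays}

Relations describe critical points of systems in the same way that affine dependences describe singular zeros of one signomial (cf.\ \cite{DRT}). The next two lemmas adapt the second-order and genericity arguments of nonlinear programming \cite{Fuj,JJT} to perturbations that preserve the signed supports.

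Let $F$ be a non-empty subfamily. We call $(y,\theta)\in\R^n\times\R^I_{>0}$ a \emph{critical pair} of $f_{|F}$ if $\sum_i\theta_i\nabla g_i^F(y)=0$. For such a pair, put
\begin{equation}\label{eq:lambda}
\lambda_{i\mu}=\frac{\theta_ic_{i\mu}e^{\mu\cdot y}}{P_i^F(y)}\ \ (\mu\in F_i^+),\qquad \lambda_{i\mu}=\frac{\theta_ic_{i\mu}e^{\mu\cdot y}}{N_i^F(y)}\ \ (\mu\in F_i^-),
\end{equation}
and let all other entries of $\lambda$ be zero.

\begin{lemma}\label{lem:crit}
The vector \eqref{eq:lambda} is a relation with support $F$, and
\[
\bar\lambda_i=\theta_i\nabla g_i^F(y),\qquad Q_\lambda(v)=\sum_{i\in I}\theta_i\,v^\top\nabla^2g_i^F(y)\,v\quad\text{for }v\in T_\lambda.
\]
If $\lambda$ is definite, then $\max_{i\in I}\big(g_i^F(y+v)-g_i^F(y)\big)>0$ for all small non-zero $v\in L(F)$.
\end{lemma}

\begin{proof}
The gradient and Hessian of $\log P_i^F$ at $y$ are the mean and covariance of the probability distribution $\lambda_{i\mu}/\theta_i$ on $F_i^+$. The same holds for $\log N_i^F$ and $-\lambda_{i\mu}/\theta_i$ on $F_i^-$. For $v\in T_\lambda$, the two means of $v\cdot\mu$ agree, so their squares cancel. This proves the formulas and \eqref{eq:rel}.

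Suppose that the last claim fails along a sequence $v_k\to0$ with $v_k/|v_k|\to v$. Then $v\cdot\bar\lambda_i\le0$ for all $i$, and hence $v\in T_\lambda$ by \eqref{eq:rel}. We obtain the contradiction
\[
0\ge\sum_i\theta_i\big(g_i^F(y+v_k)-g_i^F(y)\big)=\tfrac12|v_k|^2\big(Q_\lambda(v)+o(1)\big).\qedhere
\]
\end{proof}

If $F$ is the support of a relation, then $k=\sum_{i\in I}\#F_i-\dim L(F)-\#I-1$ is non-negative, and we set
\[
\nu(F)=\tfrac{e^2+3}{4}\,2^{\binom k2}\big(\dim L(F)+2\,\#I\big)^k.
\]
For all other non-empty $F$, set $\nu(F)=0$.

\begin{lemma}\label{lem:gen}
Fix $M>0$. For almost all $f\in\cS(A)$ and every non-empty subfamily $F$, the following hold.
\begin{itemize}
\item[(i)] The function $B_F=\sum_{i\in I}e^{Mg_i^F}$ on $L(F)$ has at most $\nu(F)$ critical points, all non-degenerate.
\item[(ii)] If $(y,\theta)$ is a critical pair of $f_{|F}$ at which all $g_i^F(y)$ are equal, then $Q_\lambda$ is non-degenerate on $T_\lambda\cap L(F)$.
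\end{itemize}
\end{lemma}

\begin{proof}
For $\varepsilon\in\{0,1/M\}$, consider the square system
\begin{equation}\label{eq:sys}
\sum_i\theta_i\nabla g_i^F(y)=0,\qquad g_i^F(y)-\varepsilon\log\theta_i-t=0\ \ (i\in I),\qquad\sum_i\theta_i-1=0
\end{equation}
in $(y,\theta,t)\in L(F)\times\R^I_{>0}\times\R$. Regard the coefficients as variables too. We claim that the differential at a solution maps onto $L(F)\times\R^I\times\R$. Scaling the positive coefficients of each $f_i$, and scaling $\theta$, shows that its image contains $0\times\R^I\times\R$. Let $p_i$ and $q_i$ be the gradients of $\log P_i^F$ and $\log N_i^F$ at $y$. The derivative of the first equation with respect to $\theta_i$ is $p_i-q_i$. With respect to $c_{i\mu}$, it is a non-zero multiple of $\mu-p_i$ or $\mu-q_i$, according to the sign of $c_{i\mu}$. These vectors span $L(F)$, which proves the claim. By parametric transversality, for almost all coefficients every solution of \eqref{eq:sys} is non-degenerate.

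(ii) Take $\varepsilon=0$. We may assume that $y\in L(F)$ and $\sum_i\theta_i=1$. If $v$ lies in the kernel of $Q_\lambda$ on $T_\lambda\cap L(F)$, then $\sum_i\theta_i\nabla^2g_i^F(y)v+\sum_i\theta_i'\nabla g_i^F(y)=0$ for some $\theta'\in\R^I$. Subtracting a multiple of $\theta$, we get $\sum_i\theta_i'=0$. Then $(v,\theta',0)$ lies in the kernel of the Jacobian of \eqref{eq:sys}, so $v=0$.

(i) Take $\varepsilon=1/M$. The last two groups of equations give $\theta_i=e^{Mg_i^F}/B_F$ and $t=\frac1M\log B_F$. The first equation then reads $\nabla\log B_F=0$, so the critical points of $B_F$ are non-degenerate. There are none unless $F$ is the support of a relation. To count them, consider
\[
\xi_iP_i^F=(\zeta_i/\xi_i)^M,\qquad\zeta_iN_i^F=(\zeta_i/\xi_i)^M\quad(i\in I),\qquad\sum_i\big(\xi_i\nabla P_i^F-\zeta_i\nabla N_i^F\big)=0,
\]
where each $F_i$ has been translated into $L(F)$. The first $2\,\#I$ equations form an invertible linear system in $\log\xi_i,\log\zeta_i$, with solution $\xi_i=e^{Mg_i^F}/P_i^F$ and $\zeta_i=e^{Mg_i^F}/N_i^F$. The last equation then becomes $\nabla B_F=0$. Thus the critical points give non-degenerate positive solutions of a square system in $n'=\dim L(F)+2\,\#I$ variables with $n'+k+1$ monomials. By \cite{BS}, which allows real exponents, such a system has fewer than $\frac{e^2+3}4 2^{\binom k2}(n')^k$ such solutions. (For $k=0$ there is at most one.)
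\end{proof}

Next we describe the behavior at infinity. Let $g_i^w$ be obtained from $g_i$ by retaining only the terms in $A_i^w$. It equals $+\infty$ or $-\infty$ if these terms are all positive or all negative. Part (ii) below is an elementary form of the compactness of the non-negative toric variety (cf.\ \cite{PSV}).

\begin{lemma}\label{lem:ray}
\begin{itemize}
\item[(i)] Let $F$ be empty or a mixed face. For $(y,w)\in U(f_{|F})\times D_F$, the points $y+sw$ with $s\gg0$ lie in one connected component $C(y,w)$ of $U(f)$. This component depends only on the components of $U(f_{|F})$ and $D_F$ that contain $y$ and $w$.
\item[(ii)] Every sequence in $\R^n$ has a subsequence $(z_k)$ for which there are $y,w\in\R^n$ with the following property. If $z_k'$ lies on the segment $[z_k,y+kw]$, then $g_i(z_k')\to g_i^w(y)$ for all $i$ and all $f\in\cS(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
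(i) As $s\to\infty$, we have $g_i(y+sw)\to g_i^F(y)<0$ for $i\in I$ and $g_j(y+sw)\to-\infty$ for $j\notin I$. The convergence is locally uniform in $(y,w)$, so $C(y,w)$ is locally constant.

(ii) Choose the subsequence so that $\delta\cdot z_k$ converges in $[-\infty,\infty]$ for every difference $\delta$ of two elements of the same $A_i$. Let $V$ be the span of those $\delta$ with a finite limit. The orthogonal projections $y_k$ of $z_k$ to $V$ converge to some $y$. Let $w=z_k-y_k$ for one sufficiently large $k$. Then $\delta\cdot(y+kw)$ has the same limit as $\delta\cdot z_k$ for every $\delta$, and therefore so does $\delta\cdot z_k'$. Now divide $P_i$ and $N_i$ by a monomial with exponent in $A_i^w$ and pass to the limit.
\end{proof}

\begin{lemma}\label{lem:noexit}
Let $F$ be a mixed face and $W$ a component of $D_F$ without exits. At every $u\in\overline W$, the smallest gap, if there is any gap, is attained by a positive exponent vector. If $u\in\overline W\setminus W$, then this gap is zero, or $A_j^u\cap A_j^+\ne\emptyset$ for some $j\notin I$.
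\end{lemma}

\begin{proof}
The first claim holds on $W$ by definition and on $\overline W$ by continuity. The second follows because all gaps at $u$ are non-negative and $u\notin D_F$.
\end{proof}

\subsection{One connected component}

\begin{thm}\label{thm:main}
Let $A=(A_1,\dots,A_r)$ be any tuple of signed supports in $\R^n$.
\begin{itemize}
\item[(i)] Every $f\in\cS(A)$ satisfies
\[
b_0\big(U(f)\big)\le\kappa(A)+\sum_{\text{traps }(F,W)}\min\big\{b_0\big(U(f_{|F})\big),\ \nu(F)\big\}.
\]
\item[(ii)] Some $f\in\cS(A)$ satisfies $b_0(U(f))\ge\kappa(A)$. Hence, if $A$ has no trap, then $\kappa(A)$ is the sharp upper bound.
\item[(iii)] The set $U(f)$ is non-empty and connected for all $f\in\cS(A)$ if and only if $\kappa(A)=1$ and $A$ has no trap.
\end{itemize}
\end{thm}

\begin{proof}
(i) For each mixed face $F$ and each component of $D_F$ that has an exit, fix one exit $w'$. Let $\delta$ be its smallest gap, and put
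\[
\delta_j=\max_{\beta\in A_j^-}w'\cdot\beta-\max_{\alpha\in A_j^+}w'\cdot\alpha>0\qquad(j\notin I).
\]
Take finitely many components of $U(f)$ and a point in each. Choose $M$ so large that $M\delta_j>\delta$ for all the fixed exits and $\sum_ie^{Mg_i}<1$ at the chosen points. Increase all coefficients slightly to obtain $\tilde f\in\cS(A)$ that still satisfies the latter inequalities and to which Lemma \ref{lem:gen} applies. Define $B=\sum_ie^{M\tilde g_i}$ and the functions $B_F$ using $\tilde f$. Since the coefficients were increased,
\[
\{B<1\}\subseteq U(f),\qquad\{B_F<1\}\subseteq U(f_{|F}).
\]

Let $C$ be one of the chosen components and $b=\inf_CB<1$. Apply Lemma \ref{lem:ray}(ii) to a minimizing sequence in $C$. Then $B\to b$ uniformly on the segments $[z_k,y+kw]$, so they lie in $C$ for large $k$. Moreover, no $\tilde g_i^w(y)$ equals $+\infty$. Hence $w\in D_F$, where $F$ is empty or a mixed face, and
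\[
B_F(y)=b,\qquad C=C(y,w).
\]
We may replace $y$ by its projection to $L(F)$. By Lemma \ref{lem:ray}(i), at most $\kappa(A)$ components arise with $F$ empty.

Now let $F$ be a mixed face, and let $W$ be the component of $D_F$ containing $w$. We show that $(F,W)$ is a trap. For $y'$ near $y$ we have $C(y',w)=C$, so $B_F(y')=\lim_{s\to\infty}B(y'+sw)\ge b$. Thus $y$ is a local minimum of $B_F$, and its Hessian on $L(F)$ is positive definite by Lemma \ref{lem:gen}(i). With $\theta_i=e^{M\tilde g_i^F(y)}$, the pair $(y,\theta)$ is critical. By Lemma \ref{lem:crit}, the Hessian restricts to $MQ_\lambda$ on $T_\lambda$. So $\lambda$ is a definite relation with support $F$.

Suppose that $W$ has an exit, and let $w'$ be the one fixed above. As $s\to\infty$,
\[
\tilde g_i(y+sw')=\tilde g_i^F(y)-a_ie^{-s\delta}+o(e^{-s\delta})\ \ (i\in I),\qquad\tilde g_j(y+sw')=-s\delta_j+O(1)\ \ (j\notin I),
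\]
where the $a_i$ are non-negative and not all zero. Since $M\delta_j>\delta$, we get $B(y+sw')<b$ for large $s$. This contradicts $C(y,w')=C$.

Hence $(F,W)$ is a trap. Given this trap, $C$ is determined by the component of $U(f_{|F})$ containing $y$, and $y$ is one of at most $\nu(F)$ critical points. This proves (i).

(ii) Give $f_i$ negative coefficients $-1$ and positive coefficients $\#A_i^-$. Then $f_i(z)<0$ implies $A_i^z\subseteq A_i^-$, so $U(f)\subseteq K$. By Lemma \ref{lem:ray}(i) with $y=0$, the set $U(f)$ meets every component of $K$.

(iii) If $\kappa(A)=1$ and there is no trap, then $U(f)$ is non-empty by Lemma \ref{lem:ray}(i) and connected by (i). If $\kappa(A)\neq1$, the solution set constructed in (ii) is empty or disconnected. It remains to find a disconnected solution set when $K\ne\emptyset$ and $(F,W)$ is a trap.

Let $\lambda$ be a definite relation with support $F$, and translate the supports so that $0\in F_i$ for $i\in I$. Put $c_{i\mu}=\lambda_{i\mu}$ on $F$. Let all other negative coefficients be $-1$, and all other positive coefficients be a number $\Lambda$ to be chosen below. Then $g_i^F(0)=0$, and $\lambda$ is the relation \eqref{eq:lambda} of the critical pair $y=0$, $\theta_i=P_i^F(0)$. By Lemma \ref{lem:crit}, there are $\varepsilon>0$ and $0<\eta<1$ such that $\max_{i\in I}g_i^F(y)\ge2\eta$ for all $y\in L(F)$ with $|y|=\varepsilon$. Consider the open set
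\[
R=\{y+u\mid y\in L(F),\ |y|<\varepsilon,\ u\in W\}.
\]
For $u\in\overline W$, let $\vartheta(u)=e^{-\delta(u)}\le1$, where $\delta(u)$ is the smallest gap at $u$. If there are no gaps, let $\vartheta(u)=0$. There is a constant $c_0\ge1$, independent of $\Lambda$, such that at every $y+u\in\overline R$,
\begin{align}
g_i&\ge g_i^F(y)-c_0\vartheta(u)\quad\text{for }i\in I,\label{eq:e1}\\
\max_{i\in I}e^{g_i}&\ge\Lambda\vartheta(u)/c_0,\label{eq:e2}\\
e^{g_j}&\ge\Lambda/c_0\quad\text{if }j\notin I\text{ and }A_j^u\cap A_j^+\ne\emptyset.\label{eq:e3}
\end{align}
Indeed, for $i\in I$ we have $P_i\ge P_i^F(y)$ and $N_i\le N_i^F(y)+O(\vartheta(u))$. This gives \eqref{eq:e1}, and also \eqref{eq:e2} by Lemma \ref{lem:noexit}. For \eqref{eq:e3}, compare $N_j$ with a positive term whose exponent lies in $A_j^u$.

Take $\Lambda=c_0^2e^\eta/\eta$. We claim that $G\ge\eta$ on the boundary of $R$. If $|y|=\varepsilon$, this follows from \eqref{eq:e1} when $c_0\vartheta(u)\le\eta$, and from \eqref{eq:e2} otherwise. If $u\in\overline W\setminus W$, it follows from Lemma \ref{lem:noexit}, \eqref{eq:e2} and \eqref{eq:e3}.

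The solution set $\{G<\eta\}$ therefore misses the boundary of $R$. It meets $R$, because $G(su)\to0$ as $s\to\infty$ for $u\in W$. It also contains $sw$ for $w\in K$ and $s\gg0$. These points lie outside $R$ for large $s$, because $w$ is not in the closed cone $\overline W$. Hence $\{G<\eta\}$ is disconnected.
\end{proof}

\section{Signed supports without traps}\label{sec:notraps}

\subsection{Enclosing hyperplanes}

We first compare Theorem \ref{thm:main} with \cite{Tel}. Let $r=1$ and drop the index. Consider the graph $\Gamma$ on $A^-\setminus\Conv(A^+)$ in which two points are adjacent if the segment between them misses $\Conv(A^+)$. The cone $K$ is the union of the open convex cones $\{w\mid w\cdot\beta>\max_{\alpha\in A^+}w\cdot\alpha\}$, $\beta\in A^-$. By convex separation, as in \cite[Proposition 2.13]{Tel}, $\Gamma$ is the intersection graph of the non-empty ones. Thus $\kappa(A)=b_0(\Gamma)$.

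A \emph{pair of strict enclosing hyperplanes} of $A^+$ is given by $v\in\R^n$ and $a\ge b$ such that $v\cdot A^+\subseteq[b,a]$, while $v\cdot A^-$ misses $(b,a)$ and has elements above $a$ and below $b$.

\begin{cor}\label{cor:encl}
Suppose that $A^+$ has a pair of strict enclosing hyperplanes. Then $U(f)$ is connected for all $f\in\cS(A)$ if and only if there are $\beta_1,\beta_2\in A^-$ with $v\cdot\beta_1\ge a$, $v\cdot\beta_2\le b$ and $[\beta_1,\beta_2]\cap\Conv(A^+)=\emptyset$.
\end{cor}

\begin{proof}
Let $\lambda$ be a definite relation whose support $F$ is a mixed face. Here $T_\lambda=\R^n$, and
\[
0\le Q_\lambda(v)=\sum_\mu\lambda_\mu(v\cdot\mu-a)(v\cdot\mu-b),
\]
where each summand is non-positive. So $v\perp L(F)$, and by symmetry we may assume that $v\cdot\mu=a$ on $F$. Let $w\in D_F$. Along the ray $w+sv$, $s\ge0$, no gap of a positive exponent vector decreases, while the gap of some negative one reaches zero. Just before the first gap vanishes, we have an exit. Thus $A$ has no trap.

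Every vertex $\beta$ of $\Gamma$ with $v\cdot\beta\ge a$ is equal or adjacent to a fixed vertex strictly above $a$, and the same holds on the other side. Hence $\Gamma$ is non-empty, and it is connected exactly when $\beta_1,\beta_2$ exist. Now apply Theorem \ref{thm:main}(iii).
\end{proof}

\subsection{A criterion in terms of dimensions}

For $J\subseteq[r]$, write $A_J=(A_j)_{j\in J}$ and $A_J^+=(A_j^+)_{j\in J}$, and put
\[
\rho(J)=\dim L(A_J)-\dim L(A_J^+).
\]
We use compactly supported cohomology $H_c^*$ with rational coefficients \cite{Ive}. Let $Y$ be a finite union of closed polyhedral sets $Y_j$ in a vector space $E$, and let $Y_S=\bigcap_{j\in S}Y_j$. The exact sequence of a closed subset and the Mayer--Vietoris sequence give
\begin{equation}\label{eq:mv}
b_0(E\setminus Y)\le1+\dim H_c^{\dim E-1}(Y),\qquad\dim H_c^k(Y)\le\sum_{S\ne\emptyset}\dim H_c^{k-\#S+1}(Y_S).
\end{equation}

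\begin{lemma}\label{lem:coh}
Let $Z$ be a finite union of closed convex polyhedral cones, $\pi$ a linear map, and $Z_0=Z\cap\ker\pi$. Assume that the fibers of $\pi_{|Z}$ are convex and $Z+Z_0\subseteq Z$. Let $\ell=\dim(Z_0\cap-Z_0)$. Then either $H_c^*(Z)=0$, or $H_c^k(Z)\cong H_c^{k-\ell}(\pi(Z))$ for all $k$.
\end{lemma}

\begin{proof}
If $Z_0$ is not a linear space, pick $v\in Z_0$ with $-v\notin Z$. The map $(z,s)\mapsto z+sv$ is a proper retraction of $Z\times[0,\infty)$ onto $Z$. Since $H_c^*(Z\times[0,\infty))=0$, also $H_c^*(Z)=0$. Otherwise $Z\cong Z_0\times Z'$ with $Z'=Z\cap Z_0^\perp$, and $\pi\colon Z'\to\pi(Z)$ is proper with convex fibers. The claim follows from the Vietoris--Begle theorem.
\end{proof}

\begin{thm}\label{thm:dim}
If $\rho(J)\ge\#J$ for all $J\subseteq[r]$, then $A$ has no trap, and every $f\in\cS(A)$ satisfies
\[
1\le b_0\big(U(f)\big)\le\kappa(A)\le\#\{J\subseteq[r]\mid\rho(J)=\#J\}.
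\]
In particular, if $\rho(J)>\#J$ for all $J\ne\emptyset$, then $U(f)$ is non-empty and connected.
\end{thm}

\begin{proof}
Let $F$ be empty or a mixed face. Put $E=L(F)^\perp$ and $\tau=\{w\in E\mid F_i\subseteq A_i^w\text{ for }i\in I\}$. Let $Y$ be the union of the closed cones
\[
Y_j=\{w\in\tau\mid A_j^w\cap A_j^+\ne\emptyset\}\ \ (j\in[r]\setminus I),\qquad Y_0=\{w\in\tau\mid A_i^w\cap A_i^+\not\subseteq F_i\text{ for some }i\in I\}.
\]
Consider a non-empty intersection $Y_S$. Let $J=(I\cup S)\setminus\{0\}$, and let $\epsilon=1$ if $0\in S$ and $\epsilon=0$ otherwise. Let $\pi$ be the orthogonal projection to $L(A_J^+)$. Fix $\alpha_j\in A_j^+$ for $j\in J$, with $\alpha_i\in F_i$ for $i\in I$.

On a fiber of $\pi$, all numbers $w\cdot(\alpha-\alpha_j)$ with $\alpha\in A_j^+$ and $j\in J$ are constant. So a non-empty fiber of $\pi_{|Y_S}$ is cut out by inequalities $w\cdot(\beta-\alpha_j)\le\mathrm{const}$ for $\beta\in A_j^-$ and $j\in J$, with equality for $\beta\in F_j^-$. Hence Lemma \ref{lem:coh} applies with $\ell=n-\dim L(A_J)$. Furthermore, $\dim\pi(E)\le\dim L(A_J^+)-\dim L(F^+)$. If $0\in S$, then $\pi(Y_S)$ lies in finitely many proper subspaces of $\pi(E)$, because the gaps of positive exponent vectors depend only on $\pi(w)$ and are non-zero on $D_F$. Therefore
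\begin{equation}\label{eq:van}
H_c^k(Y_S)=0\qquad\text{for }k>n-\rho(J)-\dim L(F^+)-\epsilon.
\end{equation}

First let $F$ be empty, so that $J=S$ and $K=\R^n\setminus Y$. By \eqref{eq:mv} and \eqref{eq:van}, we have $H_c^n(Y)=0$, so $K\ne\emptyset$. The space $H_c^{n-\#J}(Y_J)$ vanishes unless $\rho(J)=\#J$. In that case it is a quotient of the top cohomology of the vector space $L(A_J^+)$, and has dimension at most one. Now \eqref{eq:mv} gives the bound on $\kappa(A)$, the summand $1$ accounting for $J=\emptyset$.

Next suppose that $(F,W)$ is a trap with definite relation $\lambda$. If $v\in T_\lambda$ is orthogonal to $L(F^+)$, then translating each $\alpha_i$ to the origin shows that $Q_\lambda(v)\le0$. So $L(F^+)$ and the vectors $\bar\lambda_i$ span $L(F)$. Since $\sum_i\bar\lambda_i=0$, we get
\begin{equation}\label{eq:dim}
\dim L(F)\le\dim L(F^+)+\#I-1.
\end{equation}
As $\#S=\#J-\#I+\epsilon$, it follows from \eqref{eq:van} and \eqref{eq:dim} that $H_c^{\dim E-\#S}(Y_S)=0$ for all $S\neq\emptyset$. By \eqref{eq:mv}, the set $E\setminus Y$ is connected. By Lemma \ref{lem:noexit}, $W$ is open and closed in $E\setminus Y$, so $E=W\cup Y\subseteq\tau$. This forces $L(A_I)=L(F)$. Then \eqref{eq:dim} gives $\rho(I)\le\#I-1$, a contradiction. The remaining inequalities follow from Lemma \ref{lem:ray}(i) and Theorem \ref{thm:main}(i).
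\end{proof}

The case of one inequality with one positive coefficient contains \cite[Corollary 2.16]{Tel}.

\begin{ex}
(a) For $f_i=3-x_i-x_i^{-1}$, $i\in[r]$, we have $\rho(J)=\#J$ for all $J$. The solution set has $2^r$ components, so the bound is attained.

(b) Let $n\ge2$, and let every $A_i^+$ be a single interior point of $\Conv(A_i^-)$. Then $K=\R^n\setminus\{0\}$, and $\rho(J)=n$ for $J\ne\emptyset$. Hence $U(f)$ is always connected if $r\le n$. For $r=n+1$, there is a relation with full support whose vectors $\bar\lambda_i$ span $\R^n$. It is definite because $T_\lambda=0$. So $(A,\{0\})$ is a trap, and some $U(f)$ is disconnected.
\end{ex}

\section{Arbitrarily many inequalities}\label{sec:many}

A \emph{system of type $A$} is a finite tuple of signomials, each having one of $A_1,\dots,A_r$ as its signed support. Let $b_\infty(A)\ge1$ be the supremum of $b_0(U(f))$ over all such systems.

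\subsection{Reduction to faces}

We call $v$ a \emph{separating vector} of $A$ if $v\cdot\alpha\le v\cdot\beta$ for all $i$, $\alpha\in A_i^+$ and $\beta\in A_i^-$. In this case, let $A^v$ be the tuple of those $A_i^v$ that contain a positive exponent vector. The next lemma is the version for systems of \cite[Theorem 3.1]{Tel}, and it rests on the same idea of pushing paths in the direction $v$.

\begin{lemma}\label{lem:red}
If $v$ is a separating vector of $A$, then $b_\infty(A)=b_\infty(A^v)$.
\end{lemma}

\begin{proof}
Let $f$ be of type $A$, and let $U^v$ be the set where all $g_i^v$ are negative. The solution sets of type $A^v$ are exactly the sets obtained in this way. The function $g_i(z+sv)$ is non-increasing in $s$ with limit $g_i^v(z)$. Hence $U(f)+\R_{\ge0}v\subseteq U(f)\subseteq U^v=U^v+\R v$, and translation by $sv$ with $s\gg0$ moves any given point or path of $U^v$ into $U(f)$. So the inclusion $U(f)\subseteq U^v$ induces a bijection on components.
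\end{proof}

We call $A$ \emph{reduced} if all its separating vectors lie in $L(A)^\perp$. Equivalently, the vectors $\alpha-\beta$, with $\alpha\in A_i^+$, $\beta\in A_i^-$ and $i\in[r]$, positively span $L(A)$. If $A$ is not reduced, some $A^v$ has fewer exponent vectors. Finitely many such steps lead to a reduced tuple, possibly empty, which we call a \emph{reduction} of $A$.

\subsection{Separating parabolas}

\begin{defn}
The tuple $A$ \emph{has separating parabolas} if for every $v\in\R^n$ there are $u\in\R^n$ and monic quadratic polynomials $p_1,\dots,p_r\in\R[t]$ such that, for all $i$,
\[
u\cdot\alpha\le p_i(v\cdot\alpha)\ \text{ for }\alpha\in A_i^+,\qquad u\cdot\beta\ge p_i(v\cdot\beta)\ \text{ for }\beta\in A_i^-.
\]
\end{defn}

Thus, under one common projection $\mu\mapsto(v\cdot\mu,u\cdot\mu)$, the signs in each $A_i$ are separated by a translate of the standard parabola.

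\begin{ex}
(a) If $A_i^-=\{\beta_i\}$ for all $i$, as in geometric programming, take $u=0$ and $p_i=(t-v\cdot\beta_i)^2$. For inequalities that are affine in $x$, take $u=(v_1^2,\dots,v_n^2)$ and $p_i=t^2$.

(b) Consider the four signed supports of $\pm(1+x_1-x_2)$ and $\pm(1+x_1^{-1}-x_2)$. If $v_1v_2>0$, take $u=(v_1^2,v_2^2)$. Then $p_i=t^2$ works for the first two supports. For the other two, the values $v\cdot\mu$ strictly separate the signs, so it suffices to add a large affine function to $t^2$. If $v_1v_2<0$, take $u=(-v_1^2,v_2^2)$ and exchange the roles. If $v_1v_2=0$, then $v\cdot\mu$ takes at most two values on each support, and $u=0$ works.
\end{ex}

\begin{lemma}\label{lem:farkas}
The tuple $A$ has separating parabolas if and only if $Q_\lambda\ge0$ on $T_\lambda$ for every relation $\lambda$ of $A$.
\end{lemma}

\begin{proof}
For fixed $v$, the definition is a system of linear inequalities in $u$ and the two lower coefficients of each $p_i$. By Farkas' lemma, it has no solution exactly when there are multipliers $\lambda_{i\mu}$, with the signs of a relation, that satisfy \eqref{eq:rel}, $v\cdot\bar\lambda_i=0$ for all $i$, and $\sum_{i,\mu}\lambda_{i\mu}(v\cdot\mu)^2<0$.
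\end{proof}

\begin{thm}\label{thm:many}
Let $A$ be any tuple of signed supports in $\R^n$, and let $A'$ be a reduction of $A$.
\begin{itemize}
\item[(i)] If $A'$ has separating parabolas, then $b_\infty(A)=1$.
\item[(ii)] Otherwise $b_\infty(A)=\infty$. More precisely, for every $m$ there is a system of type $A$ with at most $2n(m+1)$ inequalities whose solution set has at least $m$ connected components.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:red} and its proof, we may assume that $A=A'$. Translating the supports and restricting to $L(A)$, we may also assume that $L(A)=\R^n$, with $n\geq1$. By Steinitz' theorem, a set that positively spans a space of dimension $d$ has a positively spanning subset with at most $2d$ elements. So there are at most $2n$ binomials
\begin{equation}\label{eq:box}
e^{\alpha\cdot z}-\Lambda e^{\beta\cdot z}\qquad(\alpha\in A_i^+,\ \beta\in A_i^-\text{ for some }i)
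\end{equation}
whose addition to a system ensures that $G(z)\to\infty$ as $|z|\to\infty$. For large $\Lambda$, they are negative at any given finite set of points.

\smallskip
(i) Suppose that $z_0,z_1$ lie in different components of $U(f)$. Append the binomials \eqref{eq:box}, and then increase all coefficients slightly so that Lemma \ref{lem:gen} applies. This only shrinks the solution set, and we can keep $z_0,z_1$ in it. The new tuple of signed supports has separating parabolas, since each of its members is contained in some $A_i$.

Let $z\in\R^n$, and call $i$ active if $g_i(z)=G(z)$. Suppose that a convex combination of the active gradients vanishes. Its non-zero weights define a critical pair, whose relation is definite by Lemmas \ref{lem:farkas} and \ref{lem:gen}(ii). By Lemma \ref{lem:crit}, $z$ is then a local minimum of $G$. Consequently, if $z$ is not a local minimum, there is a direction in which $G$ strictly decreases near $z$. A thin cylinder in this direction is a neighborhood $V$ of $z$ such that
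\begin{equation}\label{eq:loc}
V\cap\{G<G(z)\}\ \text{ is connected and dense in }\ V\cap\{G\le G(z)\}.
\end{equation}

Let $c\ge0$ be the infimum of all $c'$ such that a path in $\{G<c'\}$ joins $z_0$ to $z_1$. No path in $\{G<c\}$ joins them. However, they lie in one component of $\{G\le c\}$, because a decreasing intersection of compact connected sets is connected. Let $C$ be the component of $\{G<c\}$ containing $z_0$. A point of $\overline C\setminus C$ has $G=c$ and is not a local minimum. So by \eqref{eq:loc}, $\overline C$ is open and closed in $\{G\le c\}$. Since $z_1\notin\overline C$, this is a contradiction.

\smallskip
(ii) By Lemma \ref{lem:farkas}, there is a relation $\lambda$ such that $Q_\lambda$ takes a negative value on $T_\lambda$. Choose one with inclusion-minimal support $F=(F_i)_{i\in I}$. We will place $m$ points on a parabola and isolate each of them by inequalities that hold weakly at all the others.

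\emph{Step 1: the parabola.} Translate so that $0\in F_i$. Let $L_i$ be the span of $F_i$, let $\pi_i$ be the orthogonal projection to $L_i$, and let $H_i=\sum_\mu\lambda_{i\mu}\mu\mu^\top$. Choose $v$ minimizing $Q_\lambda$ on $\{v\in T_\lambda\cap L(F)\mid\sum_i|\pi_iv|^2=1\}$, and denote the minimum by $-\omega<0$. By Lagrange's rule, there are $\theta_i\in\R$ such that the vectors
\[
d_i=H_iv+\omega\,\pi_iv-\theta_i\bar\lambda_i\in L_i\qquad(i\in I)
\]
sum to zero. Choose $\lambda'$, supported in $F$, with $\sum_\mu\lambda'_{i\mu}=0$ and $\sum_\mu\lambda'_{i\mu}\mu=d_i$. Then $\lambda+t\lambda'$ is a relation with support $F$ for small $t$. The numbers
\[
s_i=-v\cdot d_i=-v^\top H_iv-\omega|\pi_iv|^2
\]
sum to zero and vanish on $I_0=\{i\in I\mid\pi_iv=0\}$. We claim that there is $u\in\R^n$ with
\[
u\perp L_i\ \text{ for }i\in I_0,\qquad u\cdot\bar\lambda_i=s_i\ \text{ for }i\in I\setminus I_0.
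\]

It suffices to show that any identity $\sum_{i\in I\setminus I_0}a_i\bar\lambda_i+\sum_{i\in I_0}l_i=0$, with $l_i\in L_i$, has all $a_i$ equal. Such an identity yields a solution $\lambda''$ of the linear equations \eqref{eq:rel} that is supported in $F$ and equals $a_i\lambda$ on $F_i$ for $i\notin I_0$. It satisfies $v\cdot\bar\lambda_i''=0$ for all $i$. If $\lambda''$ were not proportional to $\lambda$, then $\lambda$ would be the sum of two relations with smaller support in the plane spanned by $\lambda$ and $\lambda''$. The vector $v$ lies in the subspace $T$ of both, and one of their forms is negative at $v$. This contradicts minimality and proves the claim.

Put $\gamma(t)=tv+\frac12t^2u$, and let $z_a=\gamma(a\varepsilon)$ for $a\in[m]$ and small $\varepsilon>0$. These points have distinct projections to $L(F)$.

\emph{Step 2: signomials vanishing at one of the points.} For $i\in I$ and $a\in[m]$, define
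\[
f_{i,a}(z)=\sum_{\mu\in F_i}(\lambda_{i\mu}+a\varepsilon\lambda'_{i\mu})\,e^{\mu\cdot(z-z_a)}.
\]
Then $f_{i,a}(z_a)=0$ and $\sum_i\nabla f_{i,a}(z_a)=0$. If $i\in I_0$, then $f_{i,a}(z_b)=0$ for all $b$, since $u,v\perp L_i$. If $i\notin I_0$, we use $z_b-z_a=(b-a)\varepsilon\big(v+\frac{a+b}2\varepsilon u\big)$ and expand:
\begin{align*}
f_{i,a}(z_b)&=(b-a)\varepsilon^2\big(\tfrac{a+b}2s_i-as_i\big)+\tfrac12(b-a)^2\varepsilon^2\,v^\top H_iv+O(\varepsilon^3)\\
&=-\tfrac\omega2|\pi_iv|^2(b-a)^2\varepsilon^2+O(\varepsilon^3).
\end{align*}
Fix $\varepsilon$ so small that this is negative whenever $b\ne a$.

\emph{Step 3: isolating the points.} For small $\varepsilon'>0$, let $\mathcal F_a$ consist of all $f_{i,a}$ and all
\[
f_{i,a}+\varepsilon'\big(e^{\alpha\cdot(z-z_a)}-e^{\beta\cdot(z-z_a)}\big),\qquad i\in I,\ \alpha\in F_i^+,\ \beta\in F_i^-.
\]
Each member has some $F_i$ as its signed support, vanishes at $z_a$, and is non-positive at every $z_b$. Their gradients at $z_a$ positively span $L(F)$. To see this, let $w\in L(F)$ have non-positive scalar product with all of them. Since the $\nabla f_{i,a}(z_a)$ sum to zero, $w$ is orthogonal to each of these. Hence all $w\cdot(\alpha-\beta)\le0$. But $\nabla f_{i,a}(z_a)$ is a combination, with strictly positive weights, of all $\alpha-\beta$ with $\alpha\in F_i^+$ and $\beta\in F_i^-$. So all $w\cdot(\alpha-\beta)$ vanish, and $w=0$.

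By Steinitz' theorem, we may keep at most $2n$ members of each $\mathcal F_a$ and retain this property. Together with the binomials \eqref{eq:box}, they form a system of at most $2n(m+1)$ signomials. Its function $G$ vanishes at each $z_a$ and tends to $\infty$ at infinity. It is also bounded below by a positive constant on the boundary of a thin tube around each $z_a+L(F)^\perp$. Intersecting these tubes with a large ball, we obtain disjoint bounded open sets $R_a\ni z_a$ and $\eta>0$ such that $G\ge2\eta$ on their boundaries.

Finally, insert the missing monomials with coefficients so small that $G$ changes by less than $\eta$ on $\bigcup_a\overline{R_a}$. The system is now of type $A$. The solution set $\{G<\eta\}$ contains every $z_a$ and misses the boundary of every $R_a$, so it has at least $m$ components.
\end{proof}

\end{document}
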